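\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\uPerm}{\underline{\mathrm{Perm}}}
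\renewcommand{\Vec}{\mathrm{Vec}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\defn}[1]{\emph{#1}}

\title{Families of oligomorphic tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two general theorems about regular measures on Fra\"iss\'e classes. The first is a finiteness theorem: once a finite signature and a bound on VC dimension are fixed, the pairs consisting of a class and a regular measure on it are the points of a scheme of finite type over $\bZ$. The associated semi-simple tensor categories therefore fall into finitely many algebraic families, and in characteristic~0 every infinite list of them has a subsequence that can be interpolated. The second is an existence theorem: local operations on measures can be inverted. It explains why trees have a measure, answering a question of Harman, Nekrasov, and Snowden, and it yields a self-similar 1-parameter family of semi-simple pre-Tannakian categories.
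\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{HS1} attach a rigid symmetric tensor category to a Fra\"iss\'e class with a measure. Measures have mostly been studied one class at a time. This paper proves two theorems that apply to many classes at once. The first limits how many regular measures there can be, and the second constructs them. We state them in \S \ref{ss:intro-fin} and \S \ref{ss:intro-inv}, and compare them with earlier work in \S \ref{ss:intro-motiv}.

\subsection{Finiteness} \label{ss:intro-fin}

By a \defn{measured class} over a field $k$ we mean a Fra\"iss\'e class $\fF$ together with a regular $k$-valued measure $\mu$. We write $\cC(\fF,\mu)$ for the Karoubi envelope of the associated tensor category. Here are two infinite lists of examples.
\begin{itemize}
\item Sets with at most $n$ elements give the representation category of the symmetric group on $n$ letters. These categories are interpolated by Deligne's 1-parameter family \cite{Deligne}.
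\item Trees of valence at most $n$ give the arboreal category $\mathcal{D}(n)$. Harman, Nekrasov, and Snowden \cite{HNS} showed that these are interpolated by a 1-parameter family $\cC(t)$, although each of them already has superexponential growth.
\end{itemize}
In both cases the class changes with $n$, while the measure is given by one formula that is algebraic in $n$. We show that this is forced by a mild condition.

A class in a finite signature has \defn{finite VC dimension} if the number of one-point extensions of an $n$-element member is bounded by a polynomial in $n$; the dimension itself is defined in \S \ref{ss:types}. In model-theoretic terms, this says that the Fra\"iss\'e limit is NIP. Sets, total orders, permutations, and trees all have this property. The class of all graphs does not.

\begin{theorem} \label{mainthm1}
Fix a finite signature $\Sigma$, with arities at most $r \ge 2$, and an integer $d \ge 0$. There is an affine scheme $\cM(\Sigma,d)$ of finite type over $\bZ$ whose $k$-points, for any field $k$, are the measured classes over $k$ with signature $\Sigma$ and VC dimension at most $d$. Both the class and the measure are determined by the restriction of $(\fF,\mu)$ to structures with at most $(d+1)(r-1)+1$ elements.
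\end{theorem}

The class is not fixed in this theorem. It varies from point to point of $\cM(\Sigma,d)$, and it can shrink under specialization, as happens for trees at $t=n$. Since the scheme is noetherian, the theorem constrains all of these classes simultaneously.

To state the consequences, define a \defn{family} to be an irreducible affine variety $V$ over $\bQ$, a Fra\"iss\'e class $\fF_V$, and a measure on $\fF_V$ valued in $\bQ[V]$. Each point of $V$ gives a tensor category, which we call a \defn{member} of the family. We say that the family is \defn{generically semi-simple} if its members are semi-simple away from a countable union of proper closed subsets.

\begin{theorem} \label{mainthm2}
Consider only measured classes with signature $\Sigma$ and VC dimension at most $d$.
\begin{enumerate}[(a)]
\item There are finitely many generically semi-simple families such that every semi-simple $\cC(\fF,\mu)$ in characteristic~$0$ is the semi-simplification of a member of one of them.
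\item Given infinitely many semi-simple $\cC(\fF_i,\mu_i)$ in characteristic~$0$ with distinct classes $\fF_i$, an infinite subsequence arises in this way from a dense set of points of one generically semi-simple family of positive dimension.
\item Fix $b$, and suppose that no member of $\fF$ has an automorphism of prime order greater than $b$. If $k$ has characteristic~$0$ then $\mu$ is $\bQ$-valued and $\cC(\fF,\mu)$ is semi-simple. There are only finitely many such pairs.
\item For each prime $p$, only finitely many measured classes in characteristic $p$ have semi-simple category. For $p$ sufficiently large, every measured class in characteristic $p$ is a specialization of one in characteristic~$0$.
\end{enumerate}
\end{theorem}

We also find that only countably many classes of finite VC dimension have a regular measure, and that the universal ring $\Theta(\fF)$ is finitely generated for \emph{every} Fra\"iss\'e class of finite VC dimension (\S \ref{ss:first}).

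The proofs rest on one observation. If the VC dimension is at most $d$, then the indicator function of any one-point extension is a polynomial of degree at most $d$ in the atomic formulas. Integrating this polynomial expresses the measure of a large structure in terms of small ones. The same formula can be evaluated on a structure outside the class, where it gives zero, and so it also determines the class.

\subsection{Inversion} \label{ss:intro-inv}

Theorem~\ref{mainthm1} does not say that $\cM(\Sigma,d)$ has any interesting points. The measure on trees was found in \cite{HNS} by computing a presentation of $\Theta$, and \cite[\S 1.4(a)]{HNS} asks for a reason that it should exist. Our answer is that it is an inverse.

Many operations on measured classes are easy to define. For example, the wreath product with a set of size $q$ multiplies the measure of the underlying set by $q$. We axiomatize such constructions as \defn{local operations} in \S \ref{ss:local}.

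\begin{theorem} \label{mainthm3}
Let $\cO$ be a local operation and let $\fG$ be a measured class satisfying the initial condition for $\cO$. Then there is a measured class $\cO^{-1}\fG$ whose members are the members of $\fG$ together with all finitely nested iterates of $\cO$, and whose measure is given by an explicit recursion.
\end{theorem}

See Theorem~\ref{thm:inv} for the precise statement. The inverse of adjoining a point gives the Delannoy measure on total orders. The inverse of the wreath product gives the arboreal measure. The formation of trees is itself a local operation, and inverting it gives a class of trees whose nodes carry trees, whose nodes carry trees, and so on. We show that this class has a 1-parameter family of semi-simple categories (\S \ref{ss:selfsim}).

\subsection{Motivation} \label{ss:intro-motiv}

Harman and Snowden \cite{HS2} proved that every semi-simple pre-Tannakian category generated by an \'etale algebra comes from a regular measure. The classification of these categories is therefore a problem about measured classes, and Theorem~\ref{mainthm2} reduces it, for fixed $\Sigma$ and $d$, to finitely many families. The closest earlier result we know is due to Nekrasov and Snowden \cite{NS}: a fixed distal class with suitably bounded automorphism groups has finitely many measures. Distal classes are NIP. Theorem~\ref{mainthm1} allows the class to vary, and it allows continuous parameters.

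There is also a precedent in model theory. Lachlan \cite{Lachlan} and Cherlin--Lachlan \cite{CL} showed that the finite homogeneous structures in a given finite signature form finitely many families. Such a structure has a regular measure, namely the number of embeddings. Theorem~\ref{mainthm1} extends the finiteness part of their theory, under a bound on VC dimension, to unstable structures such as orders and trees. Unlike their theory, it does not describe the members of the families. As far as we know, it is open whether there are only countably many NIP homogeneous structures in finite signatures. Onshuus and Simon \cite{OS} proved this for rosy structures, a condition that excludes dense trees.

Several of our tools are borrowed. The degree bound in \S \ref{ss:straight} comes from the linear algebra proof of the Sauer--Shelah lemma \cite{FP,Smolensky}. The congruence for traces in \S \ref{ss:crit} is a form of the argument in \cite[\S 7]{HS1}, and the discriminant argument in \S \ref{ss:interp} follows \cite[\S 5.5]{HNS}. The recursion in Theorem~\ref{mainthm3} has the same shape as Lagrange inversion for species. Trees with structures at their nodes underlie the kaleidoscopic groups of \cite{DMW}, and measures on other treelike classes are studied in \cite{CR}. The class in \S \ref{ss:selfsim} is a simpler relative of the limit structures of \cite{BM,AM}.

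\subsection{Open problems}

(a) We have not been able to remove the hypothesis on VC dimension. Does every measured class in a finite signature have finite VC dimension? If so, taking ultraproducts would bound $d$ in terms of $\Sigma$, and Theorem~\ref{mainthm1} would cover all measured classes in that signature.

(b) We bound the number of generators of the coordinate ring of $\cM(\Sigma,d)$, but not the size of the structures needed for its relations. An effective bound would make it possible to list the families.

(c) The positive-dimensional families that we know are all rational. Is this always so?

\subsection{Outline}

In \S \ref{s:back} we recall measures and their categories, and prove a semi-simplicity criterion. Theorem~\ref{mainthm1} is proved in \S \ref{s:moduli}, Theorem~\ref{mainthm2} in \S \ref{s:families}, and Theorem~\ref{mainthm3} in \S \ref{s:inv}. Examples are given in \S \ref{s:ex}.

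\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[$k$] the coefficient field
\item[$\fF_{\le n}$] the members of $\fF$ with at most $n$ elements
\item[$\cC(\fF,\mu)$] the tensor category of a measured class (\S \ref{ss:cat})
\item[$\Tp(A)$] the set of types over $A$ (\S \ref{ss:types})
\item[$\cM(\Sigma,d)$] the moduli scheme (\S \ref{ss:scheme})
\item[$\cT$] the tree operation (\S \ref{ss:tree})
\end{description}

\section{Measures and their categories} \label{s:back}

\subsection{Overview}

We fix terminology in \S \ref{ss:meas} and list the facts we need about the tensor categories in \S \ref{ss:cat}. In \S \ref{ss:crit} we prove the criterion that is used for all of our semi-simplicity statements about individual measures.

\subsection{Measured classes} \label{ss:meas}

Structures are finite and relational, and relations have positive arity. A \defn{class} is a non-empty collection of structures, closed under isomorphisms and substructures, with finitely many members on each finite set. Suppose $B_1$ and $B_2$ have a common substructure $A$. An \defn{amalgam} is a structure $C$ with jointly surjective embeddings of $B_1$ and $B_2$ that agree on $A$. Amalgams are counted up to isomorphism, and they may identify further elements of $B_1$ and $B_2$.

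A \defn{weighted class} is a class $\fF$ with an isomorphism-invariant function $\mu \colon \fF \to k^{\times}$ such that $\mu(\varnothing)=1$. It is \defn{measured} if
\begin{equation} \label{eq:amalg}
\mu(B_1)\,\mu(B_2) = \mu(A) \sum_C \mu(C)
\end{equation}
for all $A$, $B_1$, $B_2$ in $\fF$ as above, where $C$ runs over the amalgams in $\fF$. The left side is non-zero, so an amalgam exists. Thus $\fF$ is a Fra\"iss\'e class, and $\mu$ is a regular measure in the sense of \cite[\S 1.1]{HNS}. We put $\mu(C)=0$ for $C \notin \fF$. The \defn{ratios} of $\mu$ are the elements $\mu(B)/\mu(A)$ with $A \subset B$ in $\fF$.

\begin{lemma} \label{lem:onepoint}
A weighted class is measured if \eqref{eq:amalg} holds whenever $B_1 \setminus A$ and $B_2 \setminus A$ each have one element.
\end{lemma}

\begin{proof}
Suppose $A \subset B_1' \subset B_1$. To give an amalgam of $B_1$ and $B_2$ over $A$ is to give an amalgam $C'$ of $B_1'$ and $B_2$ over $A$, followed by an amalgam of $B_1$ and $C'$ over $B_1'$. Hence the equations for the two steps imply the equation for $(B_1,B_2)$. This reduces us to $\#(B_1 \setminus A)=1$, and the same argument then applies to $B_2$.
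\end{proof}

We will also meet general measures \cite[\S 2.3]{HNS}. Such a measure assigns an element of a commutative ring to each embedding. It is multiplicative, and the value on $A \to B_1$ is the sum of the values on $B_2 \to C$, as $C$ runs over amalgams. The universal measure takes values in the ring $\Theta(\fF)$.

\subsection{The tensor category} \label{ss:cat}

Let $(\fF,\mu)$ be a measured class. The category $\uPerm(\fF;\mu)$ of \cite{HS1} is described in \cite[\S 4.3]{HNS}, and $\cC(\fF,\mu)$ is its Karoubi envelope. An object of $\uPerm(\fF;\mu)$ is a finite sum $Y=\bigoplus_j \Vec_{A_j}$ with $A_j \in \fF$. An endomorphism $E$ of $Y$ assigns a scalar $E(Z)$ to each amalgam $Z$ of a pair $(A_i,A_j)$ over $\varnothing$. We call these scalars its \defn{entries}. The structure constants of $\End(Y)$ are sums of ratios $\mu(C)/\mu(Z)$, where $C$ is an amalgam of three of the $A_j$. The composition law gives
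\begin{equation} \label{eq:trace}
\tr(E_1 \cdots E_n) = \sum_C \mu(C) \prod_{i \in \bZ/n} E_i(C_{i,i+1}).
\end{equation}
Here $C$ runs over the amalgams of all $n$-tuples $(A_{j_1},\ldots,A_{j_n})$, and $C_{i,i+1}$ is the amalgam spanned by two consecutive terms.

The case $n=2$ shows that the trace pairing on $\End(Y)$ is non-degenerate. If nilpotent endomorphisms have trace zero, it follows that the radical of $\End(Y)$ vanishes. If every $\End(Y)$ is semi-simple, then $\cC(\fF,\mu)$ is a semi-simple pre-Tannakian category; see \cite[\S 4.5]{HNS}.

We use one more result, from \cite[\S 2.7, \S 4.6]{HNS}. Let $\mu$ be any $k$-valued measure on a Fra\"iss\'e class $\fF$, and let $\fF'$ consist of the structures of non-zero measure. Then $(\fF',\mu)$ is a measured class. If $\cC(\fF',\mu)$ is semi-simple, it is the semi-simplification of the Karoubi envelope of $\uPerm(\fF;\mu)$.

\subsection{A semi-simplicity criterion} \label{ss:crit}

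Let $p$ be a prime. The group $\bZ/p$ acts on the amalgams of $p$-tuples by cyclically shifting the terms. If $C$ is fixed, then some automorphism $\sigma$ of $C$ carries each term to the next, and $\sigma^p=1$. Thus a fixed amalgam is either \defn{diagonal}, meaning that all $p$ embeddings coincide, or has an automorphism of order $p$.

Let $S \subset k$ be a subring containing the ratios of $\mu$. We call a prime ideal $\fp \subset S$ \defn{good} if $S/\fp=\bF_p$ for some $p$, and $\mu(C) \in \fp$ whenever $C$ has an automorphism of order $p$. We say that $(\fF,\mu)$ is \defn{arithmetic} if $S$ can be chosen so that each non-zero element of $S$ lies outside some good prime.

\begin{proposition} \label{prop:crit}
If $(\fF,\mu)$ is arithmetic then $\cC(\fF,\mu)$ is semi-simple.
\end{proposition}

\begin{proof}
Suppose $E$ is nilpotent and $\tr(E) \ne 0$. Let $S'$ be generated over $S$ by the entries of $E$ and $\tr(E)^{-1}$. By \cite[Proposition~5.23]{AMac}, there is a non-zero $a \in S$ such that any homomorphism from $S$ to an algebraically closed field that does not kill $a$ extends to $S'$. Choose a good prime not containing $a$, and extend the residue map to $\phi \colon S' \to \overline{\bF}_p$.

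Let $E'$ be an endomorphism with entries in $S'$, and apply $\phi$ to the formula \eqref{eq:trace} for $\tr((E')^p)$. The summand is constant on $\bZ/p$-orbits, so the free orbits contribute zero. The non-diagonal fixed amalgams contribute zero because the prime is good. Writing $e_j$ for the entry of $E'$ at the diagonal amalgam of $A_j$, we obtain
\begin{displaymath}
\phi(\tr((E')^p)) = \sum_j \phi(\mu(A_j))\, \phi(e_j)^p = \phi(\tr(E'))^p,
\end{displaymath}
since $\phi(\mu(A_j)) \in \bF_p$. All powers of $E$ have entries in $S'$. Hence $\phi(\tr(E^{p^m}))=\phi(\tr(E))^{p^m}$ for all $m$. For large $m$ the left side is zero, while the right side is not. This contradiction shows that nilpotent endomorphisms have trace zero.
\end{proof}

\begin{lemma} \label{lem:fermat}
If no member of $\fF$ has an automorphism of order $p$ then $\mu(A)^p-\mu(A) \in pS$ for all $A \in \fF$.
\end{lemma}

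\begin{proof}
By \eqref{eq:amalg}, $\mu(A)^p$ is the sum of $\mu(C)$ over the amalgams of $p$ copies of $A$. The diagonal amalgam contributes $\mu(A)$, and the others lie in free orbits.
\end{proof}

\section{The moduli scheme} \label{s:moduli}

\subsection{Overview}

Fix a finite signature $\Sigma$ with arities at most $r \ge 2$, fix $d \ge 0$, and put $N=(d+1)(r-1)$. In \S \ref{ss:types} we view a measure as an integral over one-point extensions. In \S \ref{ss:straight} we derive a recursion for this integral that depends only on small structures. We construct $\cM(\Sigma,d)$ in \S \ref{ss:scheme} and draw some first conclusions in \S \ref{ss:first}.

\subsection{Types and integration} \label{ss:types}

Let $\fF$ be a class and let $A \in \fF$. A \defn{type} over $A$ is either an element of $A$, or a member of $\fF$ on the set $A \sqcup \{x\}$ that extends $A$. In the first case we call the type \defn{realized}, and we regard $x$ as equal to the given element. Let $\Tp(A)$ be the set of types over $A$. For $A_0 \subset A$ there is a restriction map $\Tp(A) \to \Tp(A_0)$, which retains the structure on $A_0 \cup \{x\}$.

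An \defn{atom} over $A$ is a formula $x=a$ with $a \in A$, or a formula $R(y_1,\ldots,y_m)$ with $R \in \Sigma$, where each $y_i$ belongs to $A \sqcup \{x\}$ and some $y_i$ is $x$. An atom mentions at most $r-1$ elements of $A$. It defines a function $\Tp(A) \to \{0,1\}$, and the atoms together separate the points of $\Tp(A)$.

\begin{definition}
A set of $e$ atoms over $A$ is \defn{shattered} if the resulting map $\Tp(A) \to \{0,1\}^e$ is surjective. The \defn{VC dimension} of $\fF$ is the supremum of the sizes of shattered sets, over all $A \in \fF$.
\end{definition}

A shattered set of $e$ atoms gives $2^e$ types over a structure with at most $e(r-1)$ elements. Thus a polynomial bound on $\#\Tp(A)$ bounds the VC dimension. The converse is the Sauer--Shelah lemma.

Now let $\mu$ be a measure on $\fF$. Give a realized type weight~1, and give any other type the weight $\mu(A \to A \sqcup \{x\})$. For a measured class this weight is the ratio $\mu(A \sqcup \{x\})/\mu(A)$. For $f \colon \Tp(A) \to \bZ$, let $\int_A f$ be the weighted sum of the values of $f$.

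\begin{lemma} \label{lem:base}
Let $A_0 \subset A$. If $f$ is a function on $\Tp(A_0)$, also regarded as a function on $\Tp(A)$ by restriction of types, then $\int_A f=\int_{A_0} f$.
\end{lemma}

\begin{proof}
We may assume $f$ is the indicator function of one type. If the type is realized, its only extension to $A$ is realized by the same element. Otherwise, its extensions are exactly the amalgams of $A_0 \sqcup \{x\}$ and $A$ over $A_0$, and the identity is the amalgamation axiom.
\end{proof}

\subsection{Straightening} \label{ss:straight}

A \defn{germ} is a class $\fB$ of structures with at most $N+1$ elements, such that no $d+1$ atoms over a member with at most $N$ elements are shattered. There are finitely many germs. Since $d+1$ atoms mention at most $N$ elements, a class $\fF$ has VC dimension at most $d$ if and only if $\fF_{\le N+1}$ is a germ.

For a germ $\fB$, let $\Lambda_{\fB}$ be the Laurent polynomial ring over $\bZ$ with one variable $x_B$ for each isomorphism class $B$ in $\fB$. If $(\fF,\mu)$ is a measured class with $\fF_{\le N+1}=\fB$, we can evaluate elements of $\Lambda_{\fB}$ at $\mu$ by putting $x_B=\mu(B)$. The next proposition is the key step. Note that $C$ is not required to belong to $\fF$.

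\begin{proposition} \label{prop:straight}
Let $\fB$ be a germ, let $C$ be any $\Sigma$-structure, and let $c \in C$. There is an element $\lambda_{C,c} \in \Lambda_{\fB}$ such that
\begin{displaymath}
\mu(C) = \mu(C \setminus c) \cdot \lambda_{C,c}(\mu)
\end{displaymath}
for every measured class $(\fF,\mu)$, over any field, with $\fF_{\le N+1}=\fB$.
\end{proposition}

\begin{proof}
Put $A=C \setminus c$. If some substructure of $A$ with at most $N$ elements is not in $\fB$, then $\mu(A)=\mu(C)=0$, and we take $\lambda_{C,c}=0$. Assume this is not the case.

Let $P$ be the ring generated by the atoms over $A$, treated as commuting idempotents. It is spanned by square-free monomials. Let $\delta \in P$ be the product of all atoms that are true of $c$ in $C$, and of $1-\alpha$ for all atoms $\alpha$ that are false of $c$.

Consider distinct atoms $\alpha_0,\ldots,\alpha_d$, and let $A_0$ be the set of elements they mention. Since $\fB$ is a germ, there is a pattern $\epsilon \in \{0,1\}^{d+1}$ that is not attained by any type over $A_0$ in $\fB$. Choose one, and form the element
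\begin{equation} \label{eq:missing}
\prod_{\epsilon_i=1} \alpha_i \cdot \prod_{\epsilon_i=0} (1-\alpha_i).
\end{equation}
It has the form $\pm \alpha_0 \cdots \alpha_d$ plus terms of lower degree. Therefore, modulo the ideal generated by the elements \eqref{eq:missing}, we can write $\delta=\sum_j n_j m_j$, where $n_j \in \bZ$ and $m_j$ is a monomial of degree at most $d$. Let $A_j \subset A$ be the set of elements mentioned in $m_j$. Define $I_j \in \Lambda_{\fB}$ to be the sum, over the types over $A_j$ in $\fB$ at which $m_j$ equals~1, of $1$ if the type is realized and of $x_{A_j \sqcup \{x\}}/x_{A_j}$ if it is not. Put $\lambda_{C,c}=\sum_j n_j I_j$. This construction uses only $\fB$, $C$, and $c$.

Now let $(\fF,\mu)$ be as in the statement. If $A \notin \fF$ then both sides of the formula vanish, so suppose $A \in \fF$. A type over $A$ restricts to a type in $\fB$ over each of the sets $A_0$ above. Hence the elements \eqref{eq:missing} vanish as functions on $\Tp(A)$. The function $\delta$ is the indicator of the type $C$ if $C \in \fF$, and it is zero otherwise. In both cases $\int_A \delta=\mu(C)/\mu(A)$. By Lemma~\ref{lem:base}, $\int_A m_j=\int_{A_j} m_j=I_j(\mu)$. Summing over $j$ gives the result.
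\end{proof}

\subsection{The scheme} \label{ss:scheme}

Fix a germ $\fB$ and a choice of the elements $\lambda_{C,c}$. Adjoin to $\Lambda_{\fB}$ a variable $y_C$ for every isomorphism class of $\Sigma$-structures. Let $R_{\fB}$ be the quotient by the following relations:
\begin{enumerate}[(R1)]
\item $y_{\varnothing}=1$; and for $\# C \le N+1$, $y_C=x_C$ if $C \in \fB$ and $y_C=0$ if $C \notin \fB$.
\item $y_C=y_{C \setminus c} \, \lambda_{C,c}$ for all $C$ and all $c \in C$.
\item $y_{B_1} y_{B_2}=y_A \sum_C y_C$ for all $\Sigma$-structures $B_1$, $B_2$ with a common substructure $A$, where $C$ runs over all of their amalgams.
\end{enumerate}
By (R1) and (R2), the map $\Lambda_{\fB} \to R_{\fB}$ is surjective. Thus $R_{\fB}$ is a finitely generated ring. We define
\begin{displaymath}
\cM(\Sigma,d) = \coprod_{\fB} \Spec(R_{\fB}),
\end{displaymath}
where $\fB$ runs over the finite set of germs.

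\begin{proof}[Proof of Theorem~\ref{mainthm1}]
Let $(\fF,\mu)$ be a measured class of VC dimension at most $d$, and put $\fB=\fF_{\le N+1}$. We claim that $y_C \mapsto \mu(C)$ defines a homomorphism $R_{\fB} \to k$. Relation (R1) is clear, and (R2) is Proposition~\ref{prop:straight}. If $B_1$ and $B_2$ belong to $\fF$ then (R3) is \eqref{eq:amalg}. If one of them does not, then no amalgam belongs to $\fF$, and both sides of (R3) vanish.

Conversely, let $\phi \colon R_{\fB} \to k$ be a homomorphism. Put $\mu(C)=\phi(y_C)$, and let $\fF$ consist of the structures with $\mu(C) \ne 0$. By (R2), $\fF$ is closed under substructures. By (R3), $(\fF,\mu)$ is measured. By (R1), and since each $x_B$ is a unit, $\fF_{\le N+1}=\fB$. Hence $\fF$ has VC dimension at most $d$.

The two constructions are mutually inverse. The last sentence of the theorem holds because $R_{\fB}$ is generated by the elements $x_B^{\pm 1}$.
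\end{proof}

By (R2), each ratio of $\mu$ is a product of values of the $\lambda_{C,c}$. The image of $R_{\fB}$ in $k$ is therefore a finitely generated subring that contains all ratios of $\mu$.

\subsection{First consequences} \label{ss:first}

\begin{corollary}
Only countably many Fra\"iss\'e classes in finite signatures have both finite VC dimension and a regular measure over some field. Membership in each of these classes is decidable.
\end{corollary}

\begin{proof}
The class attached to $\phi \colon R_{\fB} \to k$ depends only on the kernel of $\Lambda_{\fB} \to k$. This is a finitely generated ideal of a countable ring, which gives the first statement. The proof of Proposition~\ref{prop:straight} computes from $C$ an element of $\Lambda_{\fB}$ representing $y_C$. Membership in a fixed ideal of $\Lambda_{\fB}$ is decidable, which gives the second.
\end{proof}

The next result does not involve regularity.

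\begin{proposition}
Let $\fF$ be a Fra\"iss\'e class with signature $\Sigma$ and VC dimension at most $d$. Then $\Theta(\fF)$ is generated by the classes of the one-point extensions of structures with at most $d(r-1)$ elements. In particular, it is finitely generated.
\end{proposition}

\begin{proof}
The ring $\Theta(\fF)$ is generated by the classes of all one-point extensions $A \to C$. Such a class is the integral of the function $\delta$ from the proof of Proposition~\ref{prop:straight}, with respect to the universal measure. As in that proof, it equals $\sum_j n_j \int_{A_j} m_j$, where $\# A_j \le d(r-1)$.
\end{proof}

\section{Families of tensor categories} \label{s:families}

\subsection{Overview}

We now prove Theorem~\ref{mainthm2}. Parts (a) and (b) are in \S \ref{ss:interp}, part (c) is in \S \ref{ss:isolated}, and part (d) is in \S \ref{ss:charp}. Put $\cM=\cM(\Sigma,d)$. A point $v$ of the scheme $\cM$ gives a measured class $(\fF_v,\mu_v)$ over its residue field.

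\subsection{Interpolation} \label{ss:interp}

Let $V$ be an irreducible closed subvariety of $\cM_{\bQ}$. Let $(\fF_V,\mu_V)$ be the measured class at its generic point, so that $\fF_V$ consists of the structures $C$ for which $y_C$ is not identically zero on $V$. The ratios of $\mu_V$ lie in $\bQ[V]$, and so they define a $\bQ[V]$-valued measure on $\fF_V$. We thus have a family.

At a point $v \in V$, the structures of non-zero measure are exactly the members of $\fF_v$. By \S \ref{ss:cat}, if $\cC(\fF_v,\mu_v)$ is semi-simple then it is the semi-simplification of the member of the family at $v$. For each $n$, the set
\begin{displaymath}
U_n = \{ v \in V \mid (\fF_v)_{\le n} = (\fF_V)_{\le n} \}
\end{displaymath}
is open and dense, since it is defined by the non-vanishing of finitely many $y_C$.

\begin{proposition} \label{prop:generic}
If $\cC(\fF_v,\mu_v)$ is semi-simple for a dense set of points $v \in V$, then the family is generically semi-simple.
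\end{proposition}

\begin{proof}
Let $Y=\bigoplus_j \Vec_{A_j}$, where the $A_j$ belong to $\fF_V$ and have at most $n$ elements. The algebra $\End(Y)$ of the family is free of finite rank over $\bQ[V]$. For $v \in U_{3n}$, its fiber at $v$ is the algebra $\End(Y)$ in $\cC(\fF_v,\mu_v)$, since only structures with at most $3n$ elements enter into the multiplication.

In characteristic~0, a finite dimensional algebra is semi-simple if and only if the trace form of its regular representation has non-zero discriminant. By hypothesis, the discriminant of $\End(Y)$ is non-zero at some point of $U_{3n}$. It is therefore non-zero on a dense open subset of $V$. There are countably many $Y$ and $n$. On the intersection of all of these open sets with all of the $U_n$, we have $\fF_v=\fF_V$, and every endomorphism algebra is semi-simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}(a,b)]
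Semi-simplicity of an algebra in characteristic~0 is unaffected by field extension, so we may work with points of the scheme $\cM_{\bQ}$. Let $\Xi$ be the set of points whose category is semi-simple. Its closure has finitely many irreducible components, and $\Xi$ meets each of them in a dense subset. Proposition~\ref{prop:generic} now gives (a).

For (b), the given classes define infinitely many distinct points of $\Xi$. As $\cM_{\bQ}$ is noetherian, there is a minimal closed subset $V$ containing infinitely many of them. Minimality implies that $V$ is irreducible and that the points lying on $V$ are dense. Since $V$ is infinite, it has positive dimension. Apply Proposition~\ref{prop:generic}.
\end{proof}

In the setting of (b), each $U_n$ contains all but finitely many terms of the subsequence. Thus $\fF_V$ is the limit of these classes, just as the class of all trees is the limit of the classes of trees of bounded valence.

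\subsection{Isolated measures} \label{ss:isolated}

\begin{proof}[Proof of Theorem~\ref{mainthm2}(c)]
Let $S \subset k$ be the image of $R_{\fB}$, and let $p>b$ be a prime. The ring $S$ is generated by finitely many elements $\mu(B)^{\pm 1}$. By Lemma~\ref{lem:fermat}, every element of $S/pS$ satisfies $x^p=x$. Hence every prime of $S$ above $p$ has residue field $\bF_p$.

If $S$ had positive transcendence degree, then by Noether normalization $S/pS$ would have positive dimension for all large $p$. It would then have residue fields other than $\bF_p$. Thus the fraction field of $S$ is a number field. Almost all rational primes split completely in it, and so it is $\bQ$. Therefore $S=\bZ[1/M]$ for some $M$. The ideal $pS$ is good for every $p>b$ not dividing $M$, so $(\fF,\mu)$ is arithmetic. Proposition~\ref{prop:crit} shows that $\cC(\fF,\mu)$ is semi-simple.

The pairs in question are the points of the closed subset of $\cM_{\bQ}$ on which $y_C$ vanishes for every $C$ with an automorphism of prime order greater than $b$. We have shown that every point of this subset has residue field $\bQ$. It therefore has dimension zero, and is finite.
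\end{proof}

\begin{corollary}
If $V \subset \cM_{\bQ}$ is irreducible of positive dimension, then the members of $\fF_V$ have automorphisms of arbitrarily large prime order.
\end{corollary}

\begin{proof}
The measure at the generic point of $V$ is not $\bQ$-valued.
\end{proof}

\subsection{Positive characteristic} \label{ss:charp}

\begin{proposition} \label{prop:charp}
Let $(\fF,\mu)$ be a measured class over a field of characteristic $p$. Then $\cC(\fF,\mu)$ is semi-simple if and only if no member of $\fF$ has an automorphism of order $p$. In that case $\mu$ is $\bF_p$-valued.
\end{proposition}

\begin{proof}
An automorphism of $A$ of order $p$ induces an automorphism $\sigma$ of $\Vec_A$ of order $p$ and trace~0. Then $1-\sigma$ is nilpotent with trace $\mu(A) \ne 0$, which cannot happen in a semi-simple category. If there are no such automorphisms, then $\mu$ is $\bF_p$-valued by Lemma~\ref{lem:fermat}. The zero ideal of $S=\bF_p$ is good, so Proposition~\ref{prop:crit} applies.
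\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}(d)]
By Proposition~\ref{prop:charp}, the semi-simple examples in characteristic $p$ lie in the finite set $\cM(\bF_p)$. The irreducible components of $\cM$ that do not dominate $\Spec(\bZ)$ lie over finitely many primes. For any other $p$, each point in characteristic $p$ is a specialization of the generic point of a component in characteristic~0.
\end{proof}

\section{Inversion} \label{s:inv}

\subsection{Overview}

We define local operations in \S \ref{ss:local} and invert them in \S \ref{ss:inv}. Two elementary operations are discussed in \S \ref{ss:wreath}, and the tree operation in \S \ref{ss:tree}.

In this section signatures are arbitrary. We specify a class $\fF$ by giving the finite set $\fF(I)$ of structures on each finite set $I$, together with functorial restriction maps along injections. Any such system is a class in the earlier sense: use one $n$-ary relation for each element of $\fF(\{1,\ldots,n\})$.

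\subsection{Local operations} \label{ss:local}

Let $(\fF,\nu)$ be a weighted class. A \defn{problem of size $n$} is a pair $(B_1,B_2)$ of one-point extensions of a structure $A$ with $n-2$ elements. Its \defn{defect} is
\begin{displaymath}
\sum_C \nu(C) - \frac{\nu(B_1)\,\nu(B_2)}{\nu(A)},
\end{displaymath}
where $C$ runs over the amalgams. We say that $(\fF,\nu)$ is \defn{$n$-measured} if all problems of size at most $n$ have defect zero. By Lemma~\ref{lem:onepoint}, it is measured if this holds for every $n$.

\begin{definition} \label{defn:local}
Fix $m \ge 0$ and an $m$-measured weighted class $\fB$ of structures with at most $m$ elements. A \defn{local operation} $\cO$ with base $\fB$ assigns to each weighted class $(\fF,\nu)$ with $\fF_{\le m}=\fB$ (as weighted classes) a weighted class $(\cO\fF,\cO\nu)$. The class $\cO\fF$ contains $\fF$ as a subclass, whose members are called \defn{stars}. We require the following.
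\begin{enumerate}[(O1)]
\item Every member of $\cO\fF$ with at most $m$ elements is a star. The non-stars with $n$ elements, together with their weights and their substructures, depend only on the weighted class $\fF_{\le n-1}$.
\item There are constants $w_n \in k^{\times}$ such that $\cO\nu(F)=w_n \nu(F)$ for every star $F$ with $n$ elements. The resulting weighted class $(\cO\fF)_{\le m}$ is $m$-measured.
\item Suppose $n>m$ and $\fF$ is $(n-1)$-measured. A problem of size $n$ in $\cO\fF$ has defect zero unless both of its terms are stars. If they are, its defect is $w_n$ times the defect of the same problem in $\fF$.
\end{enumerate}
A weighted class $\fG$ satisfies the \defn{initial condition} for $\cO$ if $\fG_{\le m}$ is the weighted class in (O2).
\end{definition}

By (O2) and (O3), a local operation takes measured classes to measured classes.

\subsection{The inversion theorem} \label{ss:inv}

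Let $(\fG,\mu)$ be a measured class satisfying the initial condition for $\cO$. We define a weighted class $(\fZ,\nu)=\cO^{-1}\fG$ by induction on size. For a set $I$ with $n$ elements, put
\begin{displaymath}
\fZ(I) = \fG(I) \sqcup \{ \text{non-stars in } \cO\fZ(I) \}.
\end{displaymath}
This makes sense by (O1). Weights are given by
\begin{equation} \label{eq:inv}
\nu(Z) = \begin{cases}
\mu(Z)/w_n & \text{if } Z \in \fG(I), \\
-\cO\nu(Z)/w_n & \text{otherwise.}
\end{cases}
\end{equation}
The initial condition gives $\fZ_{\le m}=\fB$. Let $\pi \colon \cO\fZ(I) \to \fZ(I)$ be the map that is the identity on stars and the inclusion on non-stars.

Members of $\fG(I)$ restrict as they do in $\fG$. To restrict any other member of $\fZ(I)$ to a subset, restrict it in $\cO\fZ$ and then apply $\pi$. By induction on $n$, these restriction maps are functorial and commute with $\pi$.

\begin{theorem} \label{thm:inv}
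The weighted class $\cO^{-1}\fG$ is measured.
\end{theorem}

\begin{proof}
We first describe the lifts of a structure $Z \in \fZ$ along $\pi$. If $Z \in \fG$ then it has one lift, a star of weight $\mu(Z)$. Otherwise it has two lifts, a star and a non-star, and their weights are opposite by \eqref{eq:inv}. In both cases, the total weight of the lifts is $\mu(Z)$, with our convention that $\mu$ vanishes outside $\fG$.

We know that $\fZ$ is $m$-measured. Let $n>m$, assume $\fZ$ is $(n-1)$-measured, and let $(B_1,B_2)$ be a problem of size $n$ over $A$. A \defn{lifted problem} is a pair of lifts $(\tilde{B}_1,\tilde{B}_2)$ that restrict to the same lift $\tilde{A}$ of $A$. The amalgams of the lifted problems are exactly the lifts of the amalgams of $(B_1,B_2)$. Their total weight is therefore $\sum_C \mu(C)$, where $C$ runs over the amalgams of $(B_1,B_2)$. As $\fG$ is measured, this equals
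\begin{displaymath}
\Omega = \begin{cases}
\mu(B_1)\mu(B_2)/\mu(A) & \text{if } A \in \fG, \\
0 & \text{otherwise.}
\end{cases}
\end{displaymath}

For a lift $\tilde{A}$ of $A$, let $b_i(\tilde{A})$ be the total weight of the lifts of $B_i$ that restrict to $\tilde{A}$. The sum of the defects of all lifted problems is
\begin{equation} \label{eq:total}
\Omega - \sum_{\tilde{A}} \frac{b_1(\tilde{A})\, b_2(\tilde{A})}{\cO\nu(\tilde{A})}.
\end{equation}
We claim that this vanishes. If $A \in \fG$, there is one lift $\tilde{A}$. It has weight $\mu(A)$, and $b_i(\tilde{A})=\mu(B_i)$, so the claim holds. If $A \notin \fG$, there are two lifts $\tilde{A}$ and $\tilde{A}'$, with opposite weights. In this case $B_i \notin \fG$, and so $b_i(\tilde{A})+b_i(\tilde{A}')=0$. The two terms of the sum then cancel, and the claim holds again.

Exactly one lifted problem consists of two stars. By (O3), the expression \eqref{eq:total} is thus $w_n$ times the defect of $(B_1,B_2)$. This defect is therefore zero, and $\fZ$ is $n$-measured.
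\end{proof}

\subsection{Sums and wreath products} \label{ss:wreath}

Fix a measured class $(\fY,\eta)$.

\emph{The sum with $\fY$.} A member of $\cO\fF(I)$ is a decomposition $I=I' \sqcup I''$ with a $\fY$-structure on $I'$ and an $\fF$-structure on $I''$. Its weight is the product of the two weights. It is a star if $I'$ is empty. This is a local operation with $m=0$ and $w_n=1$. To check (O3), note that if the two new points lie in different parts then there is a unique amalgam, and it has the required weight. If they lie in the same part, the defect is a multiple of a defect in $\fY$ or in $\fF$. The problem in $\fF$ has size less than $n$ unless both terms are stars, and in that case the multiple is~1.

\emph{The wreath product with $\fY$.} Assume $\fY$ has a unique one-point structure, and let $q$ be its weight. A member of $\cO\fF(I)$ is a partition of $I$ into non-empty blocks, with a $\fY$-structure on the set of blocks and an $\fF$-structure on each block. Its weight is the product of all of these weights. It is a star if there is at most one block. This is a local operation with $m=1$ and $w_n=q$ for $n \ge 1$. Conditions (O1) and (O2) are clear. For (O3) there are three cases.
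\begin{itemize}
\item The two new points join the same block of $A$. The defect is a multiple of the defect in that block. The problem in the block has size less than $n$ unless both terms are stars, and in that case the multiple is $q$.
\item Each new point forms a new block. The two points may lie in different blocks of the amalgam, or in the same block if the two $\fY$-structures agree. By the amalgamation equation for $\fY$, the defect is a multiple of the defect of the two points over $\varnothing$ in $\fF$. This vanishes if $n>2$. If $n=2$ then both terms are stars, and the multiple is $q$.
\item In all other cases there is a unique amalgam, and it has the required weight.
\end{itemize}

\subsection{Trees} \label{ss:tree}

We say that a class is \defn{2-transitive} if it has exactly one structure on a labeled 2-element set. Let $(\fF,\nu)$ be a 2-transitive weighted class in which a point has weight $t$, and put $q=t-1$. Such a class is 3-measured if and only if a pair has weight $tq$ and
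\begin{equation} \label{eq:triples}
\sum_{F \in \fF(\{1,2,3\})} \nu(F) = tq(t-2).
\end{equation}
Assume this holds; in particular, $t$ and $q$ are non-zero.

A member of $\cT\fF(I)$ is a tree with leaf set $I$, all of whose nodes (internal vertices) have valence at least three, together with an $\fF$-structure $F_v$ on the set of edges at each node $v$. To restrict to a subset of $I$, take the subtree it spans, suppress the nodes of valence two, and restrict the remaining $F_v$. The stars are the trees with at most one node. A tree $T$ with $\ell \ge 1$ leaves has weight
\begin{equation} \label{eq:tree}
\cT\nu(T) = \frac{t}{q^{\ell}} \prod_v \frac{-\nu(F_v)}{tq}.
\end{equation}

\begin{proposition} \label{prop:tree}
The operation $\cT$ is local, with $m=3$. Every 2-transitive measured class $\fG$ satisfies the initial condition for $\cT$, for a suitable base.
\end{proposition}

\begin{proof}
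In a non-star with $n$ leaves, every node has valence less than $n$. This gives (O1). Formula \eqref{eq:tree} gives
\begin{displaymath}
w_0=1, \qquad w_1=q^{-1}, \qquad w_2=q^{-3}, \qquad w_n=-q^{-n-1} \quad (n \ge 3).
\end{displaymath}
Put $s=t/q$, so that $s-1=1/q$ and $s-2=-(t-2)/q$. In $\cT\fF$, a point has weight $s$, a pair has weight $s(s-1)$, and by \eqref{eq:triples} the triples have total weight $s(s-1)(s-2)$. This proves (O2). The computation is reversible. If a point of $\fG$ has weight $s$, put $t=s/(s-1)$ and divide the weights of $\fG_{\le 3}$ by the $w_n$. The result is a 3-measured base for which $\fG$ satisfies the initial condition.

We now prove (O3). Let $n \ge 4$, so that $A$ has at least two leaves, and let $x$ and $y$ be the new leaves. A new leaf is attached either to a node of $A$, or to a new node in the middle of an edge of $A$. If $x$ and $y$ are attached at different places, there is a unique amalgam, and it has the required weight by \eqref{eq:tree}. Suppose then that they are attached at the same place. Let $F^x$ and $F^y$ be the structures at the nodes to which they are attached in $B_1$ and $B_2$. These form a problem in $\fF$; let $\Delta$ be its defect.

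If $F^x$ and $F^y$ agree, there are amalgams in which $x$ and $y$ leave $A$ along the same new edge. In such an amalgam either $x=y$, or this edge ends in a new node of valence three carrying an arbitrary structure. By \eqref{eq:triples}, these amalgams have total weight
\begin{equation} \label{eq:cherry}
\cT\nu(B_1) \left( 1-\frac{t-2}{q} \right) = \frac{\cT\nu(B_1)}{q}.
\end{equation}

First suppose that $x$ and $y$ are attached to a node $v$ of $A$. The remaining amalgams correspond to the amalgams $F'$ of $F^x$ and $F^y$ in which the two new edges are distinct. Each has weight $\cT\nu(A) \nu(F')/(q^2 \nu(F_v))$. The expression \eqref{eq:cherry} is the same formula, applied to the amalgam in which the two edges are identified. The defect is therefore
\begin{displaymath}
\frac{\cT\nu(A)}{q^2 \nu(F_v)} \cdot \Delta.
\end{displaymath}
If $A$ is not a star, then $\Delta$ is the defect of a problem of size less than $n$, and so it vanishes. If $A$ is a star then so are $B_1$ and $B_2$, and the coefficient of $\Delta$ is $w_{n-2}/q^2=w_n$.

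Next suppose that $x$ and $y$ are attached to the same edge of $A$. Put $a_x=-\nu(F^x)/(tq^2)$, so that $\cT\nu(B_1)=\cT\nu(A)\,a_x$, and define $a_y$ similarly. In two amalgams, the leaves are attached to different nodes on the edge, in one order or the other. These have total weight $2\,\cT\nu(A)\,a_x a_y$. In the others, a single new node lies on the edge. Using \eqref{eq:cherry} as before, their total weight is
\begin{displaymath}
-\frac{\cT\nu(A)}{tq^3} \left( \frac{\nu(F^x)\nu(F^y)}{tq}+\Delta \right)
= -\cT\nu(A)\, a_x a_y - \frac{\cT\nu(A)}{tq^3}\,\Delta.
\end{displaymath}
The defect is therefore $-\cT\nu(A)\Delta/(tq^3)$, where $\Delta$ comes from a problem of size~4. If $n>4$ then $\Delta=0$, and $B_1$ and $B_2$ are not stars. If $n=4$ then they are stars and $\cT\nu(A)=t/q^2$, so the coefficient of $\Delta$ is $-q^{-5}=w_4$.
\end{proof}

Thus $\cT\fG$ and $\cT^{-1}\fG$ are measured whenever $\fG$ is a 2-transitive measured class. Both are again 2-transitive, so the two constructions can be repeated in any order.

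\begin{theorem} \label{thm:treess}
Suppose $k$ does not have characteristic~$2$, and let $\fG$ be a 2-transitive arithmetic measured class. Then $\cT\fG$ and $\cT^{-1}\fG$ are arithmetic. In particular, their categories are semi-simple.
\end{theorem}

\begin{proof}
Let $S$ be a ring witnessing that $\fG$ is arithmetic, and let $s$ be the weight of a point of $\fG$. We may invert $2s(s-1)$ in $S$. In both constructions, $t$, $q$, and the $w_n$ are then units of $S$.

By \eqref{eq:tree}, adding a leaf to a tree with at least two leaves multiplies its weight by a unit times a ratio of the structures at one node. If the node is new, this is the ratio of a triple to a pair. Hence the ratios of $\cT\fG$ lie in $S$. Now let $A \subset B$ be a one-point extension in $\cT^{-1}\fG$. By \eqref{eq:inv}, its ratio is a unit times either a ratio of $\fG$, or a ratio of the structures at a node of $B$. In the second case these structures are smaller than $B$. By induction, the ratios of $\cT^{-1}\fG$ lie in $S$ as well.

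Let $\fp$ be a good prime for $\fG$. Its residue characteristic $p$ is odd. An automorphism of order $p$ of a tree fixes the central node, or both ends of the central edge, and so it fixes a node. Since it is non-trivial, it moves an edge at some fixed node $v$. Thus $F_v$ has an automorphism of order $p$.

For $\cT\fG$, it follows that the weight of $F_v$ lies in $\fp$, and hence so does the weight of the tree. For $\cT^{-1}\fG$, a structure with an automorphism of order $p$ either belongs to $\fG$, or is a tree in which some smaller structure $F_v$ has such an automorphism. Its weight lies in $\fp$ by \eqref{eq:inv} and induction. Thus $\fp$ is good for both classes.
\end{proof}

\section{Some examples} \label{s:ex}

\subsection{Overview}

In this section $k$ has characteristic~0. We recover the Delannoy and arboreal measures in \S \ref{ss:old} and describe the self-similar family in \S \ref{ss:selfsim}. The example in \S \ref{ss:nonss} shows that a generically semi-simple family can have regular members that are not semi-simple.

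Write $\mathfrak{S}_s$ for the measured class in which an $n$-element set has weight $s(s-1)\cdots(s-n+1)$. It consists of all finite sets if $s \notin \bN$, and of the sets with at most $s$ elements if $s \in \bN$. It is arithmetic, with $S=\bZ[s]$. Indeed, every prime with residue field $\bF_p$ contains the weight of each set with at least $p$ elements, and is therefore good. If $s$ is transcendental, these primes are clearly dense. If $s$ is algebraic, there are infinitely many of them, since its minimal polynomial has a root modulo infinitely many primes.

\subsection{Orders and trees} \label{ss:old}

Let $\cO$ be the sum with $\mathfrak{S}_1$, that is, the operation of adjoining a point. A non-empty member of $\cO^{-1}\mathfrak{S}_0$ is a choice of one element, followed by a structure of the same kind on the remaining elements. It is thus a total order, and \eqref{eq:inv} gives it weight $(-1)^n$. This is the measure of the Delannoy category \cite{HS1}.

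Now let $\cO$ be the wreath product with $\mathfrak{S}_q$, where $q$ is an indeterminate. A member of $\cO^{-1}\mathfrak{S}_1$ with at least two elements is a partition into at least two blocks, with a structure of the same kind on each block. It is thus a rooted tree. If it has $\ell$ leaves, and its node $v$ has $j_v$ children, then \eqref{eq:inv} gives it weight
\begin{displaymath}
q^{-\ell} \prod_v \big( -(q-1)(q-2)\cdots(q-j_v+1) \big).
\end{displaymath}
Regard the root as one more leaf, put $t=q+1$, and multiply by $t/q$. The result depends only on the number of leaves and the valences of the nodes, and so it is independent of which leaf is the root. It satisfies \eqref{eq:amalg} whenever $A$ is non-empty, since we may then take the root in $A$. The only remaining problem has size~2, and its equation is $(t/q)^2=t/q+t/q^2$.

We have thus obtained the measure $\mu_t$ of \cite[\S 3.6]{HNS} without examining any amalgams of trees. It exists because the wreath product with a set of size $t-1$ can be inverted.

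The class of trees has finite VC dimension, since the number of types over a tree is linear in its number of leaves. It defines a curve in some $\cM(\Sigma,d)$, and for large $n$ the point $t=n$ of this curve is the class of trees of valence at most $n$.

\subsection{Self-similar trees} \label{ss:selfsim}

Let $s \in k \setminus \{0,1,2\}$ and put $\fZ_s=\cT^{-1}\mathfrak{S}_s$. A member of $\fZ_s$ is either a bare set belonging to $\mathfrak{S}_s$, or a tree with at least two nodes that has a member of $\fZ_s$ on the edges at each node. By Theorem~\ref{thm:treess}, its category is a semi-simple pre-Tannakian category. The object attached to a point has dimension $t=s/(s-1)$. For $s \notin \bN$ the class does not depend on $s$, so we have a 1-parameter family, which interpolates the categories at $s=3,4,5,\ldots$.

For $s \notin \bN$, the class $\fZ_s$ has one structure on three labeled points and four on four labeled points, as does the class of trees. On five points it has $1+15+10 \cdot 4=56$ structures, while the class of trees has~26.

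We check the case $s=3$ in low degree. Here $t=3/2$, and there are no bare sets with more than three elements. By \eqref{eq:inv} and \eqref{eq:tree}, each of the three structures on four points has weight $3/16$. On five points there are 15 structures of weight $3/32$ and 30 structures of weight $-3/32$. The totals are $9/16$ and $-45/32$. These equal $t(t-1)(t-2)(t-3)$ and $t(t-1)\cdots(t-4)$, as they must.

\subsection{Equivalence relations} \label{ss:nonss}

Give an equivalence relation with classes of sizes $n_1,\ldots,n_m$ the weight
\begin{displaymath}
\prod_{j=1}^m \big( c-(j-1)e \big) \cdot (e-1)(e-2)\cdots(e-n_j+1).
\end{displaymath}
For $e \ne 0$, this is the wreath product of $\mathfrak{S}_e$ with $\mathfrak{S}_{c/e}$. The amalgamation equations are polynomial in $(c,e)$, so they hold for $e=0$ too. We obtain a 2-dimensional family. It is generically semi-simple by Proposition~\ref{prop:generic}, since when $e$ and $c/e$ are positive integers the measured class is that of a finite structure, and its category is a full subcategory of the representations of a finite group.

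At $e=0$ and $c \ne 0$, the measure is still regular on the class of all equivalence relations. Let $E$ be the endomorphism of the object attached to a point whose entries are~1 on equivalent pairs and~0 on the other pairs. Then $E^2=eE=0$, while $\tr(E)=c \ne 0$. This member of the family is therefore not semi-simple, and it has no semi-simplification.

\end{document}
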